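# Which large powers are D-separable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Hausdorff space with at least two points and let $\kappa>d(X)$. We prove in ZFC that $X^\kappa$ is D-separable if and only if $\kappa$ is a strong limit cardinal and $X^\omega$ has a cellular family of size $\operatorname{cf}\kappa$. This proves the conjecture of Soukup, Soukup and Spadaro that $X^{d(X)^+}$ is never D-separable. It also shows that the Cantor cube of weight $\beth_\omega$ is D-separable, which refutes the conjecture of Bella, Matveev and Spadaro that compact D-separable spaces have a $\sigma$-disjoint $\pi$-base.

## 1. Introduction

A space is *d-separable* if it has a dense subset that is a countable union of discrete subspaces. It is *D-separable* if for every sequence $(D_n)_{n<\omega}$ of dense sets there are discrete $F_n\subseteq D_n$ with dense union.

A space is *DH$^+$-separable* if Two has a winning strategy in the following game. In inning $n$, One plays a dense set $D_n$ and Two answers with a discrete $F_n\subseteq D_n$. Two wins if every nonempty open set meets all but finitely many $F_n$. Clearly

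$$\text{DH}^+\text{-separable}\ \Rightarrow\ \text{D-separable}\ \Rightarrow\ \text{every dense subspace is d-separable}.$$

### Previous results

Bella, Matveev and Spadaro [3] introduced the two selective properties. They proved that $X^{2^{d(X)}}$ is not D-separable for any Tychonoff space $X$ with at least two points. Soukup, Soukup and Spadaro [9, Theorem 4.8] improved the exponent for separable $X$: in that case $X^{\omega_1}$ has a dense subspace that is not d-separable. For the cube $2^{\omega_1}$ see also [2]. To my knowledge these are the best previous results on the problem. The papers [3] and [9] pose the following.

* **Conjecture A** [9, §4]. The space $X^{d(X)^+}$ is never D-separable.
* **Question B** [3, §4.3]. Given $X$, does $X^\kappa$ fail to be D-separable for all sufficiently large $\kappa$?
* **Conjecture C** [3, §4.4]. A compact space is D-separable if and only if it has a $\sigma$-disjoint $\pi$-base.

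### New results

We decide D-separability for every exponent above the density.

**Theorem 1.** *Let $X$ be a Hausdorff space with at least two points and let $\kappa>d(X)$. The following are equivalent.*

* (a) *$X^\kappa$ is D-separable.*
* (b) *$X^\kappa$ is DH$^+$-separable.*
* (c) *$\kappa$ is a strong limit cardinal and $X^\omega$ has a cellular family of size $\operatorname{cf}\kappa$.*

*If $X$ is compact, they are also equivalent to:*

* (d) *Every dense subspace of $X^\kappa$ is d-separable.*

*If $\kappa$ is not a strong limit, then* (d) *fails, whether or not $X$ is compact.*

**Corollary 2.** *Let $X$ be as in Theorem 1.*

1. *The least $\kappa>d(X)$ for which $X^\kappa$ is D-separable is $\beth_\omega(d(X))$. In particular, Conjecture A is true.*
2. *$X^\kappa$ is D-separable for arbitrarily large $\kappa$. So Question B has a negative answer for every such $X$.*
3. *For uncountable $\kappa$, the cube $2^\kappa$ is D-separable if and only if $\kappa$ is a strong limit of countable cofinality.*
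4. *Conjecture C is false.*

*Proof.* The space $X^\omega$ has an infinite cellular family. Hence (c) holds for every strong limit $\kappa>d(X)$ of countable cofinality. Since $\beth_\omega(\mu)$ is the least strong limit above $\mu$, we get (1) and (2). Item (3) follows because $2^\omega$ is ccc. The cube $2^{\beth_\omega}$ is ccc and has uncountable $\pi$-weight, so it has no $\sigma$-disjoint $\pi$-base. This gives (4). ∎

The cellularity clause matters. If $D(\lambda)$ denotes the discrete space of size $\lambda$, then $D(\omega_1)^{\beth_{\omega_1}}$ is D-separable, while $2^{\beth_{\omega_1}}$ is not.

Theorem 1 follows from a result on products. Let $\theta$ be an infinite regular cardinal. Say that a space $Z$ has property $C(\theta)$ if there are open sets $W_{n,i}$ ($n<\omega$, $i<\theta$), possibly empty, such that

* $W_{n,i}\cap W_{n,j}=\emptyset$ whenever $i\ne j$, and
* for every nonempty open $U$, the set $\{i:\exists n\ \, U\cap W_{n,i}\neq\emptyset\}$ is unbounded in $\theta$.

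Every space has $C(\omega)$: let $W_{n,n}=Z$ and let the other sets be empty.

**Theorem 3.** *Let $Z=\prod_{\gamma<\kappa}X_\gamma$, where each $X_\gamma$ is Hausdorff with at least two points and $\sup_\gamma d(X_\gamma)<\kappa$. The following are equivalent.*

* (a) *$Z$ is D-separable.*
* (b) *$Z$ is DH$^+$-separable.*
* (c) *$\kappa$ is a strong limit and $Z$ has $C(\operatorname{cf}\kappa)$.*

*If $\kappa$ is not a strong limit, or if $Z$ is compact and* (c) *fails, then $Z$ has a dense subspace that is not d-separable.*

The hypothesis $\kappa>d(X)$ cannot be weakened to $\kappa\geq d(X)$, since $D(\kappa)^\kappa$ is always D-separable [3]. In Section 6 we show that at $\kappa=d(X)$ the answer can even be independent of ZFC.

### Conventions

Cardinal functions take infinite values, so $\kappa$ is uncountable in both theorems. A *cellular family* is a family of pairwise disjoint nonempty open sets. A *box* is a nonempty basic open set of a product, and its *support* is the finite set of coordinates that it restricts. We put $\beth_0(\mu)=\mu$, $\beth_{n+1}(\mu)=2^{\beth_n(\mu)}$ and $\beth_\omega(\mu)=\sup_n\beth_n(\mu)$.

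We use the $\Delta$-system lemma and three other classical facts (see [5]).

* $|Y|\le\beth_2(d(Y))$ for Hausdorff $Y$.
* (Hewitt–Marczewski–Pondiczery) A product of at most $2^\mu$ spaces of density at most $\mu$ has density at most $\mu$.
* (Erdős–Rado) $\beth_2(\tau)^+\to(\tau^+)^3_\tau$ for infinite $\tau$.

The other quoted results are stated in Section 4.

## 2. The positive direction

The following lemma is a simultaneous version of the Hajnal–Juhász argument for the inequality $|Z|\le 2^{2^{s(Z)}}$, where $s$ is the spread (see [5]).

**Lemma 4.** *Let $Z$ be Hausdorff and let $\nu$ be an infinite cardinal. Suppose that $A_\alpha\subseteq Z$ and $|A_\alpha|>\beth_3(\nu)$ for all $\alpha<\nu$. Then some discrete subset of $\bigcup_\alpha A_\alpha$ meets every $A_\alpha$.*

*Proof.* Let $\rho=\beth_3(\nu)^+$. Recursively choose pairwise distinct points $x^i_\alpha\in A_\alpha$ for $(i,\alpha)\in\rho\times\nu$. For $\alpha<\nu$ and $i<j<\rho$, choose disjoint open sets $U_\alpha(i,j)\ni x^i_\alpha$ and $U_\alpha(j,i)\ni x^j_\alpha$. Colour each triple $i<j<k$ by the pair of sets

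$$\{(\alpha,\beta):x^i_\beta\in U_\alpha(j,k)\},\qquad \{(\alpha,\beta):x^k_\beta\in U_\alpha(j,i)\}.$$

There are at most $2^\nu$ colours, so there is a homogeneous set of size $(2^\nu)^+$. In it choose $i_\alpha<j_\alpha<k_\alpha$ for $\alpha<\nu$, with $k_\alpha<i_\beta$ whenever $\alpha<\beta$. Put

$$y_\alpha=x_\alpha^{j_\alpha},\qquad N_\alpha=U_\alpha(j_\alpha,i_\alpha)\cap U_\alpha(j_\alpha,k_\alpha).$$

Then $N_\alpha$ is a neighbourhood of $y_\alpha$. Suppose that $y_\beta\in N_\alpha$ with $\beta\ne\alpha$.

If $\beta<\alpha$, compare the triples $(j_\beta,j_\alpha,k_\alpha)$ and $(j_\beta,i_\alpha,j_\alpha)$. Homogeneity gives $y_\beta\in U_\alpha(i_\alpha,j_\alpha)$, a set disjoint from $N_\alpha$.

If $\beta>\alpha$, compare $(i_\alpha,j_\alpha,j_\beta)$ and $(j_\alpha,k_\alpha,j_\beta)$. Homogeneity gives $y_\beta\in U_\alpha(k_\alpha,j_\alpha)$, again a set disjoint from $N_\alpha$.

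Both cases are impossible, so $\{y_\alpha:\alpha<\nu\}$ is discrete. ∎

**Theorem 5.** *Let $\kappa$ be an uncountable strong limit. Let $Z$ be a Hausdorff space with $\pi w(Z)\le\kappa$ in which every nonempty open set has size at least $\kappa$. If $Z$ has $C(\operatorname{cf}\kappa)$, in particular if $\operatorname{cf}\kappa=\omega$, then $Z$ is DH$^+$-separable.*

*Proof.* Let $\theta=\operatorname{cf}\kappa$ and let $(W_{n,i})$ witness $C(\theta)$. By adding $Z\setminus\overline{\bigcup_iW_{n,i}}$ to $W_{n,0}$, we may assume that $\bigcup_iW_{n,i}$ is dense for each $n$. For $s\in\theta^{n+1}$ put
$$W_s=\bigcap_{m\le n}W_{m,s(m)}.$$
For fixed $n$, these open sets are pairwise disjoint and have dense union. Write a $\pi$-base of $Z$ as an increasing union $\bigcup_{i<\theta}\mathcal B_i$ with $|\mathcal B_i|<\kappa$.

Suppose that One plays $D_n$. For every nonempty open $V$ we have $|D_n\cap V|\ge\kappa$, because $\kappa\le|V|\le\beth_2(d(V))$ and $\kappa$ is a strong limit. So for each $s\in\theta^{n+1}$, Lemma 4 gives a discrete set $F_s\subseteq D_n\cap W_s$ that meets every $B\in\mathcal B_{\max s}$ with $B\cap W_s\neq\emptyset$. Two plays $F_n=\bigcup_{s\in\theta^{n+1}}F_s$. This set is discrete because the $W_s$ are disjoint and open.

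Let $B\in\mathcal B_i$. There are $m<\omega$ and $j\ge i$ with $B\cap W_{m,j}\ne\emptyset$. For every $n\ge m$, this open set meets some $W_s$ with $s\in\theta^{n+1}$, and necessarily $s(m)=j$. Thus $B\in\mathcal B_{\max s}$, and $F_n$ meets $B$. So Two wins. ∎

## 3. The negative direction at strong limits

In this section $Z=\prod_{\gamma<\kappa}X_\gamma$ is an infinite product of Hausdorff spaces, each with at least two points. Since $Z$ is Hausdorff without isolated points, its discrete subsets are nowhere dense.

Fix $p\in Z$. For $\alpha\le\kappa$, let $\mathcal O_\alpha$ be the family of open subsets of $Z$ that depend only on the coordinates below $\alpha$. As in [3], we shall defeat each possible selection at a fresh coordinate.

**Lemma 6.** *For $\gamma<\kappa$ and $n<\omega$, let $O^\gamma_n\in\mathcal O_\gamma$ be dense in $Z$. Then each set*

$$D_n=\{x\in Z:\ x\in O_n^\gamma\text{ for every }\gamma\text{ with }x(\gamma)\ne p(\gamma)\}$$

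*is dense. If $Z$ is compact, then $\bigcap_nD_n$ is dense.*

*Proof.* Fix $n$. We show by induction on $\alpha\le\kappa$ that every nonempty $U\in\mathcal O_\alpha$ contains a point of $D_n$ that agrees with $p$ on $[\alpha,\kappa)$. We may assume that $U$ is a box with support contained in $\alpha$. If the support is empty, take $p$.

Otherwise let $\gamma<\alpha$ be the largest element of the support, and write $U=\{x\in U':x(\gamma)\in V\}$ with $U'\in\mathcal O_\gamma$. By induction there is $x\in D_n\cap U'\cap O^\gamma_n$ agreeing with $p$ on $[\gamma,\kappa)$. Change $x(\gamma)$ to a point of $V$. This does not affect membership in $U'$, or in $O_n^\delta$ for $\delta\le\gamma$. The new point therefore lies in $D_n\cap U$, as required.

Now let $Z$ be compact and let $U_0$ be a box. Recursively choose boxes $U_k$, with supports $S_k$, such that

$$\overline{U_{k+1}}\subseteq U_k\cap\bigcap\{O_n^\gamma:n\le k,\ \gamma\in S_0\cup\dots\cup S_k\}.$$

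Take a point of $\bigcap_kU_k$ and change its coordinates outside $\bigcup_kS_k$ to those of $p$. The resulting point still lies in every $U_k$. Hence it lies in $U_0\cap\bigcap_nD_n$. ∎

**Theorem 7.** *Suppose that $\kappa$ is a strong limit, $\sup_\gamma d(X_\gamma)<\kappa$, and $Z$ does not have $C(\operatorname{cf}\kappa)$. Then $Z$ is not D-separable. If $Z$ is compact, it has a dense subspace that is not d-separable.*

*Proof.* Let $\theta=\operatorname{cf}\kappa$ and $\lambda=\beth_3(\sup_\gamma d(X_\gamma))<\kappa$. Every factor has at most $\lambda$ open sets. Choose an increasing sequence of cardinals $(\kappa_i)_{i<\theta}$, cofinal in $\kappa$, with $\kappa_0\ge\lambda$ and $\kappa_{i+1}\ge2^{\kappa_i}$.

There are at most $2^{\kappa_i}$ countable sequences in $\mathcal O_{\kappa_i}$. So we can choose dense sets $O_n^\gamma\in\mathcal O_\gamma$ such that, for each $i$, every sequence of dense members of $\mathcal O_{\kappa_i}$ equals $(O_n^\gamma)_{n<\omega}$ for some $\gamma\in[\kappa_i,\kappa_{i+1})$.

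Let $D_n$ be as in Lemma 6, and let $F_n\subseteq D_n$ be discrete. We show that $\bigcup_nF_n$ is not dense. This proves both assertions, the second with the subspace $\bigcap_nD_n$.

Let $V_{n,i}$ be the largest member of $\mathcal O_{\kappa_i}$ disjoint from $F_n$. These sets increase with $i$, and their union is the dense set $Z\setminus\overline{F_n}$. Put

$$W_{n,i}=V_{n,i}\setminus\overline{\textstyle\bigcup_{j<i}V_{n,j}}.$$

For fixed $n$, these open sets are pairwise disjoint. Their union is dense: a nonempty open set meets $W_{n,i}$ for the least $i$ such that it meets $V_{n,i}$.

Since $C(\theta)$ fails, there are a box $U$ and $i<\theta$ such that $U\cap W_{n,j}=\emptyset$ for all $n$ and all $j>i$. Increasing $i$, we may assume that $U\in\mathcal O_{\kappa_i}$. Since $\bigcup_jW_{n,j}$ is dense, $U\subseteq\overline{V_{n,i}}$ for every $n$. Choose $\gamma\ge\kappa_i$ such that

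$$O^\gamma_n=V_{n,i}\cup\bigl(Z\setminus\overline{V_{n,i}}\bigr)\quad\text{for all }n.$$

The set $U'=\{x\in U:x(\gamma)\ne p(\gamma)\}$ is open and nonempty. If $x\in U'\cap D_n$, then $x\in U\cap O^\gamma_n\subseteq V_{n,i}$, so $x\notin F_n$. Hence $U'$ misses $\bigcup_nF_n$. ∎

## 4. A family of bounded subsets of $\mu^+$

For exponents that are not strong limits, the obstruction will be a dense subspace whose discrete subsets are smaller than its density. This follows the approach of [9] at $\omega_1$. To carry it out at every successor cardinal we need the next proposition. We identify $\mathcal P(\mu^+)$ with the cube $2^{\mu^+}$.

**Proposition 8.** *For every infinite cardinal $\mu$ there is $\mathcal L\subseteq\mathcal P(\mu^+)$ such that:*

* (L1) *every member of $\mathcal L$ is bounded in $\mu^+$;*
* (L2) *every finite subset of $\mu^+$ is contained in a member of $\mathcal L$;*
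* (L3) *every discrete subspace of $\mathcal L$ has size at most $\mu$.*

We shall define $\mathcal L=\{L_\beta:\beta<\mu^+\}$. If (L3) fails, there are a set $I\subseteq\mu^+$ of size $\mu^+$ and finite sets $u_\beta\subseteq\mu^+$ such that

$$L_{\beta'}\cap u_\beta\ne L_\beta\cap u_\beta\qquad\text{for all distinct }\beta,\beta'\in I.\tag{1}$$

By König's theorem $2^{\operatorname{cf}\mu}\ne\mu$, so there are two cases.

### Case 1: $2^{\operatorname{cf}\mu}>\mu$

This case includes all regular $\mu$. We quote two ZFC colouring theorems.

**Moore** [6, §5]. There is $c:[\omega_1]^2\to2$ with the following property. Let $1\le k<\omega$, let $\mathcal A\subseteq[\omega_1]^k$ be uncountable and pairwise disjoint, let $I\subseteq\omega_1$ be uncountable, and let $s\in2^k$. Then there are $\{\xi_0<\dots<\xi_{k-1}\}\in\mathcal A$ and $\beta\in I$ above $\xi_{k-1}$ such that $c(\xi_l,\beta)=s(l)$ for all $l<k$.

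**Shelah** [7, 8]. For every uncountable $\mu$, the principle $\mathrm{Pr}_1(\mu^+,\mu^+,\operatorname{cf}\mu,\omega)$ holds. That is, there is $c':[\mu^+]^2\to\operatorname{cf}\mu$ with the following property. Let $1\le k<\omega$, let $\mathcal A\subseteq[\mu^+]^k$ be pairwise disjoint and of size $\mu^+$, and let $\varepsilon<\operatorname{cf}\mu$. Then there are $b,b'\in\mathcal A$ with $\max b<\min b'$ such that $c'$ is constantly $\varepsilon$ on $b\times b'$. (Both the regular and the singular case are covered by the list of known instances in [4].)

These give a colouring $c:[\mu^+]^2\to2$ with the following property.

> $(*)$ Let $I\subseteq\mu^+$ have size $\mu^+$. Let $b_\beta\subseteq\mu^+$ ($\beta\in I$) be pairwise disjoint finite sets with $\beta\in b_\beta$, and let $s_\beta:b_\beta\to2$. Then there are $\beta,\beta'\in I$ with $\max b_\beta<\beta'$ and $c(\xi,\beta')=s_\beta(\xi)$ for all $\xi\in b_\beta$.

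For $\mu=\omega$, use Moore's colouring, after shrinking $I$ so that all $s_\beta$ have the same length and the same pattern.

For $\mu>\omega$, we use Shelah's standard passage from constant to arbitrary patterns. Since $\mu^+\le2^{\operatorname{cf}\mu}$, the cube $2^{\mu^+}$ has a dense subset $\{e_\varepsilon:\varepsilon<\operatorname{cf}\mu\}$. Put $c(\xi,\beta)=e_{c'(\xi,\beta)}(\xi)$ for $\xi<\beta$. To verify $(*)$, shrink $I$ so that all $b_\beta$ have the same size and a single $e_\varepsilon$ extends every $s_\beta$. Then apply the property of $c'$ with this $\varepsilon$.

Now choose finite sets $t_\beta\subseteq\beta$, for $\beta<\mu^+$, so that every finite subset of $\mu^+$ occurs among them. Put

$$L_\beta=t_\beta\cup\{\xi<\beta:c(\xi,\beta)=1\}.$$

Conditions (L1) and (L2) are clear. Suppose that (1) holds. Enlarging $u_\beta$, we may assume that it contains $t_\beta\cup\{\beta\}$. Shrink $I$ so that the $u_\beta$ form a $\Delta$-system with root $r$, that $I\cap r=\emptyset$, and that $L_\beta\cap r$ does not depend on $\beta$.

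Apply $(*)$ with $b_\beta=u_\beta\setminus r$ and with $s_\beta$ the characteristic function of $L_\beta$ restricted to $b_\beta$. For the resulting $\beta<\beta'$ we have $t_{\beta'}\cap b_\beta=\emptyset$, so $L_{\beta'}\cap b_\beta=L_\beta\cap b_\beta$. The two sets also agree on $r$. This contradicts (1).

### Case 2: $2^{\operatorname{cf}\mu}<\mu$

Here $\mu$ is singular. We use the pointwise order on a scale, an idea that goes back to Todorčević [10]. Inequalities between functions are pointwise unless an ideal is named.

We need the basic theorems of Shelah's pcf theory ([7]; see [1, §§2–4]). There is an infinite set $A\subseteq\mu$ of regular cardinals with

$$2^{|A|}<\min A\qquad\text{and}\qquad\max\operatorname{pcf}A=\mu^+.$$

To obtain it, take a cofinal set of regular cardinals in $\mu$, of order type $\operatorname{cf}\mu$, whose product has true cofinality $\mu^+$ modulo the bounded sets. Remove its members that are at most $2^{\operatorname{cf}\mu}$, and pass to the pcf generator for $\mu^+$.

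Let $P=\operatorname{pcf}(A)\cap\mu^+$. This is a set of regular cardinals, each at least $\min A$, and $|P|\le2^{|A|}<\min A$. Let $B_\nu\subseteq A$ ($\nu\in P$) be the pcf generators. For a cardinal $\lambda\le\mu^+$, let $J_\lambda$ be the ideal generated by $\{B_\nu:\nu\in P\cap\lambda\}$; it is usually denoted $J_{<\lambda}[A]$. Put $J=J_{\mu^+}$. We use these standard facts.

* (F1) $A\notin J$, and $\prod A$ has a pointwise cofinal subset of size $\mu^+$.
* (F2) Any family of fewer than $\lambda$ members of $\prod A$ has an upper bound modulo $J_\lambda$.
* (F3) For each $\nu\in P$ there is a sequence $(f^\nu_\alpha)_{\alpha<\nu}$ in $\prod B_\nu$ that is increasing and cofinal modulo $J_\nu$.

The next lemma is essentially due to Shelah [7, Ch. II]. We include a proof.

**Lemma 9.** *There is a pointwise cofinal $G\subseteq\prod A$ such that $|\{g{\restriction}B_\nu:g\in G\}|\le\nu$ for all $\nu\in P$.*

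*Proof.* Let $\rho=|A|^+$, so that $\rho<\min A$. For $\nu\in P$ and $\delta<\nu$ of cofinality $\rho$, define

$$h^\nu_\delta(a)=\min\Bigl\{\sup_{\alpha\in C}f^\nu_\alpha(a):C\text{ is a club in }\delta\Bigr\}\qquad(a\in B_\nu).$$

An intersection of $|A|$ clubs in $\delta$ is a club. So one club attains all these minima, and then so does every smaller club.

Let $G$ consist of those $g\in\prod A$ such that, for every $\nu\in P$, the function $g{\restriction}B_\nu$ equals some $h^\nu_\delta$ modulo $J_\nu$. For $g\in G$, the restriction $g{\restriction}B_\nu$ is determined by three pieces of data: the ordinal $\delta$, a finite $w\subseteq P\cap\nu$ such that $\bigcup_{\nu'\in w}B_{\nu'}$ covers the set of disagreement, and the functions $g{\restriction}B_{\nu'}$ for $\nu'\in w$. By induction on $\nu$, there are at most $\nu$ possibilities.

To see that $G$ is cofinal, let $g_0\in\prod A$. Construct a nondecreasing sequence $(g_\zeta)_{\zeta<\rho}$ in $\prod A$ and, for each $\nu\in P$, a strictly increasing continuous sequence $(\alpha^\nu_\zeta)_{\zeta<\rho}$ in $\nu$, such that

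$$g_\zeta{\restriction}B_\nu\le f^\nu_{\alpha^\nu_{\zeta+1}}\ \text{ modulo }J_\nu,\qquad f^\nu_{\alpha^\nu_\zeta}\le g_{\zeta+1}{\restriction}B_\nu.$$

This is possible by (F3) and because $|P|,\rho<\min A$. At limit stages we take suprema. Let $g=\sup_\zeta g_\zeta\in\prod A$. We check that $g\in G$.

Fix $\nu\in P$, and put $\delta=\sup_\zeta\alpha^\nu_\zeta$ and $h=h^\nu_\delta$. There is a club $C\subseteq\{\alpha_\zeta^\nu:\zeta<\rho\}$ with $h=\sup_{\alpha\in C}f_\alpha^\nu$. Hence $h\le g{\restriction}B_\nu$.

Let $T=\{a\in B_\nu:h(a)<g(a)\}$. Since $|A|<\rho$, there is $\zeta$ such that $h<g_\zeta$ on $T$. Take $\alpha\in C$ above $\alpha^\nu_{\zeta+1}$. Then $g_\zeta{\restriction}B_\nu\le f^\nu_\alpha\le h$ modulo $J_\nu$. Therefore $T\in J_\nu$, as required. ∎

An *antichain* is a set of functions that are pairwise incomparable in the pointwise order.

**Lemma 10.** *Let $\lambda\le\mu^+$ be a cardinal and let $S\subseteq A$ with $S\notin J_\lambda$. Let $H\subseteq G$ be an antichain whose members all agree on $A\setminus S$. Then there is $h\in\prod A$ such that*

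$$\{a\in S:g(a)\le h(a)\}\notin J_\lambda\qquad\text{for all }g\in H.$$

*Proof.* We use induction on $\lambda$, for all $S$ and $H$ at once. We may assume that $H\ne\emptyset$.

If $P\cap\lambda=\emptyset$, then $J_\lambda=\{\emptyset\}$ and any $h\in H$ works. Indeed, if $g\in H$ exceeded $h$ everywhere on the nonempty set $S$, then $g$ and $h$ would be distinct and comparable.

Otherwise $J_\lambda=\bigcup_{\nu\in P\cap\lambda}J_{\nu^+}$. Fix $\nu\in P\cap\lambda$ and put $S'=S\setminus B_\nu$. Then $S'\notin J_\nu$. By Lemma 9, $H$ splits into at most $\nu$ classes $H_t=\{g\in H:g{\restriction}B_\nu=t\}$. The members of each class agree on $A\setminus S'$. The induction hypothesis at $\nu$ gives $h_t\in\prod A$ with

$$\{a\in S':g(a)\le h_t(a)\}\notin J_\nu\qquad\text{for all }g\in H_t.$$

These sets are disjoint from $B_\nu$, so they do not belong to $J_{\nu^+}$ either. By (F2), some $h^\nu\in\prod A$ bounds all the $h_t$ modulo $J_{\nu^+}$. Then

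$$\{a\in S:g(a)\le h^\nu(a)\}\notin J_{\nu^+}\qquad\text{for all }g\in H.$$

Finally, let $h=\sup_{\nu\in P\cap\lambda}h^\nu$. It lies in $\prod A$ because $|P|<\min A$. For $g\in H$, the set $\{a\in S:g(a)\le h(a)\}$ belongs to none of these ideals $J_{\nu^+}$, so it is not in $J_\lambda$. ∎

By (F1), (F2) and Lemma 9, we can recursively choose $g_\xi\in G$, for $\xi<\mu^+$, so that the sequence is strictly increasing modulo $J$ and its range is pointwise cofinal in $\prod A$. Put

$$L_\beta=\{\xi<\mu^+:g_\xi\le g_\beta\}.$$

Since $J$ is proper, $L_\beta\subseteq\beta+1$. This gives (L1), and pointwise cofinality gives (L2).

Suppose that (1) holds. For each $\beta\in I$, choose a finite $w_\beta\subseteq A$ such that every $\xi\in u_\beta\setminus L_\beta$ satisfies $g_\xi(a)>g_\beta(a)$ for some $a\in w_\beta$. There are at most $\mu$ possible finite functions $g_\beta{\restriction}w_\beta$. Shrinking $I$, we may assume that they all coincide.

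Every $h\in\prod A$ is strictly below some $g_\beta$, with $\beta\in I$, modulo $J$. By Lemma 10 with $\lambda=\mu^+$ and $S=A$, the set $\{g_\beta:\beta\in I\}$ is therefore not an antichain. Choose distinct $\beta,\beta'\in I$ with $g_\beta\le g_{\beta'}$. Then $L_\beta\subseteq L_{\beta'}$. Since $g_\beta$ and $g_{\beta'}$ agree on $w_\beta$, no element of $u_\beta\setminus L_\beta$ lies in $L_{\beta'}$. This contradicts (1) and completes the proof of Proposition 8. ∎

## 5. Proofs of the main theorems

**Theorem 11.** *Let $Z=\prod_{\gamma<\kappa}X_\gamma$ be a product of Hausdorff spaces, each with at least two points. Suppose that $d(Z)\le\mu<\kappa$. Then $Z$ has a dense subspace $Y$ such that $d(Y)>\mu$ and every discrete subspace of $Y$ has size at most $\mu$. In particular, $Y$ is not d-separable.*

*Proof.* Fix $p\in Z$, a dense $E\subseteq Z$ with $|E|\le\mu$, and $\mathcal L$ as in Proposition 8. For $e\in E$, define a continuous map $\varphi_e:\mathcal L\to Z$ by

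$$\varphi_e(L)(\gamma)=\begin{cases}p(\gamma)&\text{if }\gamma\in\mu^+\setminus L,\\ e(\gamma)&\text{otherwise.}\end{cases}$$

Let $Y=\bigcup_{e\in E}\varphi_e[\mathcal L]$.

Given a box $U$ with support $S$, choose $e\in E\cap U$. By (L2), choose $L\in\mathcal L$ containing $S\cap\mu^+$. Then $\varphi_e(L)\in U$. So $Y$ is dense.

If $F\subseteq\varphi_e[\mathcal L]$ is discrete, then choosing one preimage of each of its points gives a discrete subspace of $\mathcal L$. By (L3), $|F|\le\mu$. As $|E|\le\mu$, every discrete subspace of $Y$ has size at most $\mu$.

Finally, let $T\subseteq Y$ with $|T|\le\mu$. By (L1) and the regularity of $\mu^+$, there is $\gamma<\mu^+$ such that $y(\gamma)=p(\gamma)$ for all $y\in T$. Thus $T$ is not dense. ∎

**Proof of Theorem 3.** The implication (b)$\Rightarrow$(a) is trivial.

Assume (c). Each factor has fewer than $\kappa$ open sets, so $\pi w(Z)\le\kappa$. Every box has at least $2^\kappa$ points. Theorem 5 gives (b).

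Assume that (c) fails. If $\kappa$ is a strong limit, apply Theorem 7. Otherwise choose $\mu$ with
$$\sup_\gamma d(X_\gamma)\le\mu<\kappa\le2^\mu.$$
Then $d(Z)\le\mu$ by the Hewitt–Marczewski–Pondiczery theorem, and Theorem 11 applies. In both cases (a) fails. The same two theorems give the assertions about dense subspaces. ∎

**Proof of Theorem 1.** Let $\theta=\operatorname{cf}\kappa$. By Theorem 3, it suffices to show that $X^\kappa$ has $C(\theta)$ if and only if $X^\omega$ has a cellular family of size $\theta$. Both statements hold when $\theta=\omega$, so let $\theta>\omega$.

Suppose that $\{C_i:i<\theta\}$ is cellular in $X^\omega$. Identify $X^\kappa$ with $(X^\omega)^\omega\times X^\kappa$. Let $W_{n,i}$ be the set of points whose $n$-th $X^\omega$-coordinate lies in $C_i$. A box restricts only finitely many of these coordinates, so for some $n$ it meets every $W_{n,i}$. Thus $C(\theta)$ holds.

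Conversely, suppose that $(W_{n,i})$ witnesses $C(\theta)$. Since $\theta$ is regular and uncountable, there is $n$ for which $\theta$ many $W_{n,i}$ are nonempty. Choose a box in each of them. We may assume that their supports form a $\Delta$-system with root $r$. The boxes are pairwise disjoint, so their projections to the finite power $X^r$ are pairwise disjoint. Hence $X^\omega$ has a cellular family of size $\theta$. ∎

## 6. The boundary exponent

Theorem 1 says nothing about exponents $\kappa\le d(X)$. Independence from ZFC appears already at $\kappa=d(X)$. Below, $\mathfrak d$ is the dominating number.

**Proposition 12.** *Let $X\subseteq2^{\omega_1}$ be the space of finite subsets of $\omega_1$, so that $d(X)=\omega_1$. Then $Z=X^{\omega_1}$ is D-separable if $\mathfrak d>\omega_1$, and it is not D-separable under CH.*

The D-separability of $X$ itself is studied in the last section of [9].

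*Proof.* The space $Z$ is dense in a Cantor cube of weight $\omega_1$. So it is ccc and has a base $\{U_\alpha:\alpha<\omega_1\}$ of boxes.

Assume $\mathfrak d>\omega_1$, and let $D_n\subseteq Z$ be dense. Countable subsets of $X$ are nowhere dense, so each set $\{z(0):z\in D_n\cap U_\alpha\}$ is uncountable. Recursively choose $z_{\alpha,n}\in D_n\cap U_\alpha$ so that the finite sets $z_{\alpha,n}(0)$ are pairwise distinct. Since $\mathfrak d>\omega_1$, there is $g\in\omega^\omega$ such that for every $\alpha$ some $n$ satisfies $|z_{\alpha,n}(0)|\le g(n)$. The sets

$$S_n=\{z_{\alpha,n}:\alpha<\omega_1,\ |z_{\alpha,n}(0)|\le g(n)\}\subseteq D_n$$

therefore have dense union. Each $S_n$ is scattered: in any nonempty subset, a point $z$ with $|z(0)|$ maximal is isolated by the open set $\{y:y(0)\supseteq z(0)\}$. So the set $F_n$ of isolated points of $S_n$ is discrete and dense in $S_n$. Hence $\bigcup_nF_n$ is dense in $Z$.

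Now assume CH. Consider the sequences $(O_n)_{n<\omega}$ of dense open sets in which each $O_n$ is a countable union of sets $U_\alpha$. There are $\omega_1$ such sequences, and each depends on countably many coordinates. So we can choose dense $O_n^\gamma\in\mathcal O_\gamma$ such that each of these sequences occurs as $(O^\gamma_n)_{n<\omega}$ for some $\gamma<\omega_1$.

Let $D_n$ be the dense sets of Lemma 6, and let $F_n\subseteq D_n$ be discrete. By the ccc, there is $\gamma$ with $O_n^\gamma\cap F_n=\emptyset$ for all $n$. Then $x(\gamma)=p(\gamma)$ for every $x\in\bigcup_nF_n$, so this union is not dense. ∎

## References

1. U. Abraham and M. Magidor, *Cardinal arithmetic*, in: Handbook of Set Theory, Springer, 2010, 1149–1227.
2. L. F. Aurichi, R. R. Dias and L. R. Junqueira, *On d- and D-separability*, Topology Appl. 159 (2012).
3. A. Bella, M. Matveev and S. Spadaro, *Variations of selective separability II: discrete sets and the influence of convergence and maximality*, Topology Appl. 159 (2012), 253–271; arXiv:1101.4615.
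4. D. Fernández-Bretón and A. Rinot, *Strong failures of higher analogs of Hindman's theorem*, Trans. Amer. Math. Soc. 369 (2017); arXiv:1608.01512.
5. I. Juhász, *Cardinal Functions in Topology: Ten Years Later*, Mathematical Centre Tracts 123, Amsterdam, 1980.
6. J. T. Moore, *A solution to the L space problem*, J. Amer. Math. Soc. 19 (2006), 717–736.
7. S. Shelah, *Cardinal Arithmetic*, Oxford Logic Guides 29, Oxford University Press, 1994.
8. S. Shelah, *Colouring and non-productivity of $\aleph_2$-c.c.*, Ann. Pure Appl. Logic 84 (1997), 153–174.
9. D. T. Soukup, L. Soukup and S. Spadaro, *Comparing weak versions of separability*, Topology Appl. 160 (2013); arXiv:1210.4986.
10. S. Todorčević, *Remarks on cellularity in products*, Compositio Math. 57 (1986), 357–372.
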